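\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\argmax}{arg\,max}

\title{Ex-Post Equilibria of VCG Mechanisms:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that agents may hold arbitrary, or arbitrary non-negative, valuations over a finite set of alternatives. Given three agents, or two agents and three alternatives, the only ex-post equilibria for the class of VCG games are those in which everyone reports the truth up to an additive constant.

This note gives a short and self-contained proof of this fact. It rests on one comparison lemma, and requires neither a classification of two-player equilibria nor a functional equation.

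The result is due to Rozen and Smorodinsky \cite{RS}, who built on the work of Holzman and Monderer \cite{HM} on combinatorial auctions.
\end{abstract}

\section{Introduction}

In a Vickrey-Clarke-Groves (VCG) mechanism no agent can do better than to report her valuation truthfully. A truthful report, however, lists one number for every social alternative, and there may be very many alternatives. It is therefore of interest to know whether agents can settle on other reports and still have no reason to deviate once all valuations are known.

In combinatorial auctions they can. Holzman, Kfir-Dahav, Monderer and Tennenholtz \cite{HKMT} determine the families of bundles to which buyers may confine their bids in an ex-post equilibrium. Holzman and Monderer \cite{HM} show that with three or more buyers there are no further equilibria.

Rozen and Smorodinsky \cite{RS} ask the same question for an abstract set of alternatives. Their main theorem says that when valuations are unrestricted, or are only required to be non-negative, truth telling is essentially the only equilibrium. Their proof first describes all the ways in which two players can misreport the difference between two alternatives, and then rules these out.

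In this note we prove the theorem without such a description. We show that whenever two announced differences are unequal, a single number separates both them and the corresponding true differences. A third alternative, or a third player, then supplies the comparisons which force every announced difference to be the true one.

Two other lines of work are related. Blume and Heidhues \cite{BH} characterize the equilibria of the single-item Vickrey auction with at least three bidders. Roberts \cite{Rob} characterizes the rules that are implementable in dominant strategies on an unrestricted domain, when the range has at least three alternatives. Simpler proofs of his theorem are given by Lavi, Mu'alem and Nisan \cite{LMN} and by Dobzinski and Nisan \cite{DN}. Our proof does not invoke any of the results mentioned above.

Section 2 sets up the model and section 3 states the theorems. Section 4 compares the argument with earlier ones. The complete proof is in the appendix.

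\section{Model}

We use the model of \cite{RS}. There is a finite nonempty set $A$ of alternatives and a set $N=\{1,\ldots,n\}$ of players. Player $i$ has a set $\V_i\subseteq\R^A$ of possible valuations, and $\V=\prod_i\V_i$. A \emph{strategy} of $i$ is any map $b_i:\V_i\to\R^A$, which turns her valuation into an announcement.

A \emph{VCG game} among a nonempty set $S\subseteq N$ of players is specified by two objects:
\begin{itemize}
\item A rule $M$ which selects, for every profile $r=(r_k)_{k\in S}$ of announcements, a maximizer of $\sum_{k\in S}r_k$. Ties may be broken in any way.
\item For each $i\in S$, a real function $h_i$ of the other players' announcements.
\end{itemize}
The utility of player $i$, when her valuation is $v_i$, is
\[
v_i(M(r))+\sum_{k\in S\setminus\{i\}}r_k(M(r))-h_i(r_{-i}).
\]

\subsection{Ex-Post Equilibrium}

\begin{definition}
Strategies $(b_k)_{k\in S}$ form an \emph{ex-post equilibrium} of a VCG game among $S$ if, at every profile of valuations $(v_k)_{k\in S}$, no player $i\in S$ gains by replacing $b_i(v_i)$ with another announcement while each other player $k$ announces $b_k(v_k)$.
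\end{definition}

\begin{definition}
A profile $b=(b_1,\ldots,b_n)$ is an \emph{ex-post equilibrium for the class of VCG games over $(N,A,\V)$} if, for every nonempty $S\subseteq N$, the strategies $(b_k)_{k\in S}$ form an ex-post equilibrium of every VCG game among $S$.
\end{definition}

Following \cite{RS}, call $b$ \emph{nearly truth telling} if there are functions $f_i:\V_i\to\R$ such that
\[
b_i(v_i)(a)=v_i(a)+f_i(v_i)\qquad\text{for all } i\in N,\ v_i\in\V_i,\ a\in A.
\]

\section{Results}

The next two statements are Theorems 1 and 2 of \cite{RS}.

\begin{thm}\label{t1}
Let $n\ge2$ and $|A|>2$, or let $n\ge3$. The ex-post equilibria for the class of VCG games over $(N,A,(\R^A)^n)$ are exactly the nearly truth telling profiles.
\end{thm}

\begin{thm}\label{t2}
Under the same assumption on $n$ and $A$, the ex-post equilibria for the class of VCG games over $(N,A,(\R_+^A)^n)$ are exactly the nearly truth telling profiles.
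\end{thm}

We prove both at once. All we use about the valuation sets is that $\R_+^A\subseteq\V_i$ for every $i$, so the conclusion holds for any such sets.

The following example, a single ``parallelogram'' in the language of \cite{RS}, shows why a third player or a third alternative must enter the proof.

\begin{example}
Let $n=2$ and $A=\{a,c\}$. Put $s=v_1(a)-v_1(c)$ and $t=v_2(c)-v_2(a)$. If $s\in[1,2]$, player 1 announces $2$ for $a$ and $0$ for $c$. If $t\in[1,2]$, player 2 announces $0$ for $a$ and $1$ for $c$. All other valuations are announced truthfully.

A player who is alone obtains her favorite alternative. If both $s$ and $t$ lie in $[1,2]$, then $a$ is chosen, and this is optimal for both players because $s\ge1$ and $t\le2$. If just one of them lies in $[1,2]$, the misreport does not change the outcome. So the profile is an ex-post equilibrium for the class of VCG games, although it is not nearly truth telling.
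\end{example}

\section{Comparison with Earlier Proofs}

The proof in \cite{RS}\footnote{Numbering and comments refer to the arXiv version of \cite{RS}. We have not compared it with the journal text.} starts from the mean value exclusion property of \cite{HM}, applied to valuations that vanish on all alternatives but one. It classifies the pairs of functions with this property (Proposition 2 and Lemmas 4--8), and extends the classification to other valuations by a case analysis (Propositions 3 and 4). A third alternative then excludes the nontrivial pairs. The case $n\ge3$ has a separate argument, through a lemma which assumes $|A|\ge3$ (Lemma 10). Here Lemma \ref{compare} takes the place of the classification and of its extension. It serves both cases, including $n\ge3$ with $|A|=2$, and it applies directly to valuations of either sign.

Several ingredients are borrowed. Our Lemma \ref{best} and its one-player case are essentially Lemmas 2 and 1 of \cite{RS}. Giving an opponent a valuation that falls between two relevant numbers is the idea behind mean value exclusion \cite{HM}. Making that valuation large on two alternatives, so that no other can be chosen, is done in Lemma 3 of \cite{RS}. Monotonicity of differences, and their comparison through a third alternative, are familiar from proofs of Roberts' theorem \cite{LMN,DN}. What we add is the form of Lemma \ref{compare}, which bounds true and announced differences together, and the two deductions from it.

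The other results of \cite{RS}, on valuations with a constant maximum and on efficiency, are not treated here.

\section{Appendix -- Proofs}

Throughout, $\R_+^A\subseteq\V_i\subseteq\R^A$ for all $i$. Let $e_a\in\R^A$ equal $1$ at $a$ and $0$ elsewhere. For $x\in\R^A$ write
\[
x[a,c]=x(a)-x(c),
\]
and let $\argmax x$ be the set of maximizers of $x$. This set is nonempty, as $A$ is finite.

\subsection{Preliminary Observations}

\begin{lemma}\label{best}
A profile $b$ is an ex-post equilibrium for the class of VCG games if and only if, for all $S\subseteq N$, all $i\in S$ and all valuations $(v_k)_{k\in S}$,
\begin{equation}\label{E}
\argmax\sum_{k\in S}b_k(v_k)\ \subseteq\ \argmax\Big(v_i+\sum_{k\in S\setminus\{i\}}b_k(v_k)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the function on the right. Up to a term she cannot affect, the utility of $i$ is the value of $F$ at the chosen alternative, and by announcing $v_i$ she obtains $\max F$. So $b_i(v_i)$ is a best response exactly when the chosen alternative maximizes $F$. As the tie-breaking rule varies, the chosen alternative runs through the whole set on the left.
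\end{proof}

Taking $S=\{i\}$, we see that in such an equilibrium
\begin{equation}\label{top}
\text{if $v_i$ has a unique maximizer, then $b_i(v_i)$ has the same unique maximizer.}
\end{equation}

\subsubsection{The comparison lemma}

Let $n\ge2$ and fix an ex-post equilibrium $b$ for the class of VCG games. The letters $u,v,v'$ denote valuations of player 1, $w$ a valuation of player 2, and $z$ a valuation of player 3, if there is one. A hat marks the corresponding announcement, so $\hat u=b_1(u)$, $\hat w=b_2(w)$ and $\hat z=b_3(z)$.

Call a pair of functions $(x,\hat x)$ \emph{admissible} if it has one of the forms
\[
(u,\ \hat u)\qquad\text{or}\qquad(\hat u+z,\ \hat u+\hat z).
\]
Thus $\hat x$ is the total announcement that player 2 faces, and $x$ is that total with one announcement replaced by the true valuation. For every admissible pair and every $w\in\V_2$,
\begin{equation}\label{A}
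\argmax(\hat x+\hat w)\ \subseteq\ \argmax(\hat x+w)\ \cap\ \argmax(x+\hat w).
\end{equation}
For the first form this is \eqref{E} with $S=\{1,2\}$ and $i=2,1$. For the second it is \eqref{E} with $S=\{1,2,3\}$ and $i=2,3$.

\begin{lemma}\label{compare}
Let $(x,\hat x)$ and $(y,\hat y)$ be admissible, and let $a,c$ be distinct alternatives. If $\hat x[a,c]<\hat y[a,c]$, then
\[
\max\{x[a,c],\ \hat x[a,c]\}\ \le\ \min\{y[a,c],\ \hat y[a,c]\}.
\]
\end{lemma}

\begin{proof}
Choose $t$ with $\hat x[a,c]<t<\hat y[a,c]$, and give player 2 the valuation $w=Le_a+(L+t)e_c$. Take $L$ so large that $w\ge0$ and that $\hat x+w$ and $\hat y+w$ have no maximizer outside $\{a,c\}$. By the choice of $t$, the only maximizer of $\hat x+w$ is $c$, and the only maximizer of $\hat y+w$ is $a$.

By \eqref{A}, $c$ maximizes $\hat x+\hat w$, and hence also $x+\hat w$. Therefore $\hat x[a,c]$ and $x[a,c]$ are both at most $\hat w[c,a]$. In the same way $a$ maximizes $\hat y+\hat w$ and $y+\hat w$, so $\hat y[a,c]$ and $y[a,c]$ are both at least $\hat w[c,a]$.
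\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

\subsubsection{The Easy Direction}

If $b$ is nearly truth telling, the two functions in \eqref{E} differ by a constant. They have the same maximizers, so $b$ is an equilibrium by Lemma \ref{best}. \qed

\medskip

For the converse, let $b$ be an equilibrium. Since the players can be renumbered, it is enough to treat player 1. Fix $u\in\V_1$ and distinct $a,c\in A$. We show that
\[
\hat u[a,c]=u[a,c].
\]
As $a$ and $c$ are arbitrary, this says that $\hat u-u$ is constant on $A$.

\subsubsection{The Difficult Direction: $n\ge2$ and $|A|>2$}

Suppose that $\hat u[a,c]\ne u[a,c]$. Exchanging $a$ and $c$ negates both numbers, so we may assume that the larger one is positive. Choose $0<t_1<t_2<t_3<t_4$, all strictly between $u[a,c]$ and $\hat u[a,c]$. Take a third alternative $d$, and consider the following valuations of player 1:
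\[
v=t_1e_a+t_2e_d,\qquad v'=t_4e_a+t_3e_d.
\]
Then
\[
\hat v[a,c]\ <\ \hat v[d,c]\ \le\ \hat v'[d,c]\ <\ \hat v'[a,c].
\]
The outer inequalities follow from \eqref{top}, because $d$ is the unique maximizer of $v$ and $a$ is the unique maximizer of $v'$. If the middle one failed, Lemma \ref{compare} would give $t_3=v'[d,c]\le v[d,c]=t_2$.

Since $\hat v[a,c]<\hat v'[a,c]$, at least one of the following holds.
\begin{itemize}
\item $\hat u[a,c]<\hat v'[a,c]$. By Lemma \ref{compare}, both $u[a,c]$ and $\hat u[a,c]$ are then at most $v'[a,c]=t_4$.
\item $\hat v[a,c]<\hat u[a,c]$. By Lemma \ref{compare}, both $u[a,c]$ and $\hat u[a,c]$ are then at least $v[a,c]=t_1$.
\end{itemize}
Either conclusion is impossible, as $t_1$ and $t_4$ lie strictly between these two numbers. \qed

\subsubsection{The Difficult Direction: $n\ge3$}

Let $\epsilon>0$ and give player 3 the valuation $z=\epsilon e_c$. By \eqref{top} we have $\hat z[a,c]<0$, so $(\hat u+\hat z)[a,c]<\hat u[a,c]$. Lemma \ref{compare}, applied to the pairs $(\hat u+z,\hat u+\hat z)$ and $(u,\hat u)$, gives
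\[
\hat u[a,c]-\epsilon\ =\ (\hat u+z)[a,c]\ \le\ u[a,c].
\]
Since $\epsilon$ is arbitrary, $\hat u[a,c]\le u[a,c]$. Exchanging $a$ and $c$ gives the reverse inequality. \qed

\end{document}
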